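\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Failure of linear extension on the Sierpinski tetrahedron]{Failure of linear extension for Sobolev spaces on the Sierpinski tetrahedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a convergent sequence in the Sierpinski tetrahedron from which the $L^p$ domain of the Laplacian has no bounded linear extension operator, for any $1<p<\infty$ with $p\neq2$. For $p>2$ the trace space does not embed in $L^p$, so no $\ell^p$ sum of differences describes it. The same holds on all gaskets of higher dimension and for an interval of fractional orders. For finite sets, the worst extension norm lies between two powers of the logarithm of the number of points. The method also shows that the Fefferman--Israel--Luli theorem fails for uniformly elliptic operators with measurable coefficients in $\mathbb R^d$, $d\geq3$.
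\end{abstract}
\maketitle

\section{Introduction}
The subject of this paper is the trace problem for Sobolev spaces on fractals, when the subset is allowed to be an arbitrary closed set. For a Banach space $X$ of continuous functions, we give the trace space $X|_E$ the quotient norm. A linear extension operator is a linear right inverse of the restriction map $X\to X|_E$. We write $\lambda(X,E)\in[1,\infty]$ for the infimum of the norms of such operators.

The model result concerns the bottom line $I$ of the Sierpinski gasket $\mathcal{SG}$. It extends a theorem of A. Jonsson \cite{J} on the Dirichlet form.

\begin{theorem}[Cao, Li, Strichartz, Talwai \cite{CLST}]\label{thm11}
Let $\frac{\log3}{\log5}<\sigma\leq2$. There are explicit finite differences $Df(n,k)$ such that
\[\|f\|^2_{L^2_\sigma(\mathcal{SG})|_I}\asymp\|f\|^2_{L^2(I)}+\sum_{n,k}5^{\sigma n}3^{-n}|Df(n,k)|^2,\]
and there is an explicit bounded linear extension operator.
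\end{theorem}

Other special subsets were treated in \cite{CQ,HK,LS}, and the Whitney problem for general finite subsets of $\mathcal{SG}$ was taken up in \cite{LRSU} for $p=2$. A general trace theory would provide the two features of Theorem \ref{thm11}, a formula for the norm and a linear extension operator, for every closed set and every $1<p<\infty$. For $p=2$ both exist abstractly, by Hilbert space theory.

In $\mathbb R^d$ there is such a theory. Following Fefferman's work on $C^m$ \cite{F}, Fefferman, Israel and Luli \cite{FIL} proved that $\lambda(W^{m,p}(\mathbb R^d),E)$ is bounded independently of $E$ for $d<p<\infty$. They also expressed the trace norm on finite sets as an $\ell^p$ sum of linear functionals. Yang, Yuan and Zhao \cite{YYZ} recently settled the case $m=d=2$, $1<p<2$. Fefferman and Klartag \cite{FK} had conjectured that uniform bounds fail on weighted trees, but they hold there too \cite{JL,YYZ}. The classical failures of linear extension occur at endpoints, such as $W^{1,1}$ \cite{P} and limiting Besov spaces \cite{Ch}. We will show that on some of the most standard fractals, both features fail away from any endpoint.

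Let $K$ be the Sierpinski gasket built on a regular simplex with $N$ vertices. Thus $N=3$ gives $\mathcal{SG}$, and $N=4$ gives the Sierpinski tetrahedron. Let $\mu$ be the normalized Hausdorff measure, $\Delta$ the standard Laplacian, and $d_S=\frac{2\log N}{\log(N+2)}$ the spectral dimension. We use the $L^p$ version of the definition in \cite{CLST}; see \cite{S2} for the general theory.

\begin{definition}\label{def12}
Let $1<p<\infty$. Set $L^p_0(K)=L^p(K,\mu)$, and set $L^p_2(K)=dom_{L^p}\Delta$ with norm $\|u\|_{L^p}+\|\Delta u\|_{L^p}$. For $0<\sigma<2$, let $L^p_\sigma(K)$ be the complex interpolation space $[L^p_0(K),L^p_2(K)]_{\sigma/2}$.
\end{definition}

Here is our main result. As usual, $p'=p/(p-1)$.

\begin{theorem}\label{thm13}
Let $N\geq4$. There is a set $E_*\subset K$, consisting of a convergent sequence and its limit, such that the following hold whenever $1<p<\infty$, $p\neq2$ and $2-\frac{d_S}{p'}<\sigma\leq2$.

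(a). There is no bounded linear extension operator $L^p_\sigma(K)|_{E_*}\to L^p_\sigma(K)$.

(b). If $p>2$, then $L^p_\sigma(K)|_{E_*}$ is not isomorphic to a subspace of any $L^p$ space.
\end{theorem}

Part (b) excludes every formula $\|f\|^p\asymp\sum_j|D_jf|^p$ with linear functionals $D_j$, local or not. It also excludes Besov double integrals of type $B^{p,p}$ and $L^p$ norms of square functions.

For finite sets the loss is small, and we determine it up to a power.

\begin{theorem}\label{thm14}
Let $N\geq4$, $1<p<\infty$ and $\theta=|\frac12-\frac1p|$. For $M\geq2$,
\[(\log M)^{\theta/2}\lesssim\sup_{\#E\leq M}\lambda(L^p_2(K),E)\lesssim(\log M)^{2\theta}.\]
\end{theorem}

The obstruction is not confined to fractals. For a bounded, measurable, symmetric, uniformly elliptic matrix field $A$ on $\mathbb R^d$, let
\[D^p(A)=\{u\in W^{1,2}_{loc}\cap L^p(\mathbb R^d):\operatorname{div}A\nabla u\in L^p(\mathbb R^d)\},\]
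with the graph norm. Its elements are continuous when $p>d/2$. For the identity matrix it is $W^{2,p}(\mathbb R^d)$, to which \cite{FIL} applies when $p>d$.

\begin{theorem}\label{thm15}
Let $d\geq3$, $\frac d2<p<\infty$ and $p\neq2$. There are a field $A$ as above, smooth away from the origin, and a countable compact set $E$, such that $\lambda(D^p(A),E)=\infty$. If $p>2$, then $D^p(A)|_E$ is not isomorphic to a subspace of any $L^p$ space.
\end{theorem}

The proofs use the fact that normal and tangential derivatives of harmonic functions scale at different rates, and that a change of direction converts one into the other. This lets us build a dyadic martingale into the values of a function on a finite set. An extension can pay for the data through the increments of the martingale, in $\ell^p$, or through its terminal value, in $L^p$. No linear rule makes this choice well. The last step is an adaptation of Rosenthal's argument \cite{R} that his space $X_p$ is uncomplemented in $\ell^p\oplus\ell^2$.

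The paper is organized as follows. Section 2 collects facts on harmonic functions and Sobolev spaces, and Section 3 contains the Banach space argument. Theorem \ref{thm13} is proved in Section 4, and Theorem \ref{thm15} in Section 5. In Section 6, we prove the upper bound of Theorem \ref{thm14} and raise some questions.

We write $f\lesssim g$ or $f=O(g)$ for an inequality with a constant depending only on $N,d,p,\sigma$, and $f\asymp g$ for a two-sided one. Functions are real valued, and interpolation is applied to the complexified spaces.

\section{Harmonic functions and Sobolev spaces}
The background material of this section can be found in \cite{K1,K2,S1}. Let $V_0=\{q_0,\dots,q_{N-1}\}$ be the vertices of the simplex and $F_ix=\frac12(x+q_i)$, so that $K=\bigcup_iF_iK$. For a word $w=w_1\cdots w_m$, write $|w|=m$, $F_w=F_{w_1}\cdots F_{w_m}$ and $K_w=F_wK$. Let $V_*=\bigcup_wF_wV_0$, and put
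\[r=\frac N{N+2},\qquad\tau=\frac1{N+2}.\]
The Laplacian is defined weakly from $\mu$ and the Dirichlet form
\[\mathcal E(u)=\lim_{m\to\infty}r^{-m}\sum_{|w|=m}\sum_{i<j}\big(u(F_wq_i)-u(F_wq_j)\big)^2.\]
It satisfies $\Delta(u\circ F_w)=\tau^{|w|}(\Delta u)\circ F_w$. Let $\mathcal H_0$ be the space of harmonic functions, with the sup norm $\|\cdot\|$. Each $u\in L^p_2(K)$ equals $h-G\Delta u$, where $h\in\mathcal H_0$ and the Green's operator $G$ has a continuous kernel. Functions in the domain of $\Delta$ on finitely many cells can be glued, provided their values and normal derivatives satisfy the matching conditions.

Until the end of Section 4, we fix $N\geq4$, $1<p<\infty$ and $2-\frac{d_S}{p'}<\sigma\leq2$. Set
\[\Lambda=(N+2)^{\sigma/2}N^{-1/p},\qquad\alpha=\Lambda r,\qquad\beta=\Lambda\tau.\]
The assumption on $\sigma$ gives $\beta<1<\alpha<\Lambda$. Also $\alpha/\beta=N$.

A \emph{cell map} is a map $\Psi=F_w\pi$, where $\pi$ is a symmetry of $K$. Its level is $|\Psi|=|w|$. Compositions of cell maps are cell maps. We always use the normalized pullback
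\[\Psi^*u=\Lambda^{|\Psi|}\,u\circ\Psi.\]

A harmonic function satisfies $h(F_iq_j)=\tau\big(h(q_i)+h(q_j)+\sum_kh(q_k)\big)$ for $i\neq j$. Let $e_i\in\mathcal H_0$ be given by $e_i(q_j)=\delta_{ij}$. For distinct $i,j,k$, this rule yields
\begin{equation}\label{eqn21}
\begin{gathered}
F_i^*(e_i-1)=\alpha(e_i-1),\qquad F_j^*(e_i-\tau)=\beta(e_i-e_j),\\
F_j^*(e_i-e_k)=\beta(e_i-e_k).
\end{gathered}
\end{equation}
Define the normal and tangential parts of $h\in\mathcal H_0$ at $q_i$ by
\[\partial_ih=h(q_i)-\frac1{N-1}\sum_{j\neq i}h(q_j),\qquad T_ih=h-h(q_i)-(\partial_ih)(e_i-1).\]
Since $T_ih$ is a combination of the functions $e_j-e_k$ with $j,k\neq i$, we have
\begin{equation}\label{eqn22}
(F_i^m)^*h=\Lambda^mh(q_i)+\alpha^m(\partial_ih)(e_i-1)+\beta^mT_ih.
\end{equation}
In particular, $F_i^*$ is invertible on $\mathcal H_0$.

Two harmonic functions will be used throughout:
\[t=e_2-e_3,\qquad z=e_0-\tau.\]
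They have two common zeros, $F_2q_3$ and $F_1F_2q_3$. The next lemma describes them near these points, and it is the reason for assuming $N\geq4$.

\begin{lemma}\label{lemma21}
Let $\pi_i$ be the reflection exchanging $q_2$ and $q_i$. For $l\geq1$, let $G_+=F_2F_3^l\pi_0$ and $G_-=F_1F_2F_3^l\pi_1$. Then $\|G_\pm^*t\|\lesssim\alpha^l$, $\|G_\pm^*z\|\lesssim\beta^l$, and
\[\partial_2G_+^*t=\xi_l,\quad\partial_2G_+^*z=\zeta_l,\qquad\partial_2G_-^*t=\beta\xi_l,\quad\partial_2G_-^*z=-\beta\zeta_l,\]
where $\zeta_l=\frac N{N-1}\beta^{l+1}$, and $\xi_l\asymp\alpha^l$ for all large $l$.
\end{lemma}
\textit{Proof.} Note that $\partial_2(h\circ\pi_i)=\partial_ih$. By (\ref{eqn21}),
\[(F_2F_3^l)^*z=\beta^{l+1}(e_0-e_2),\qquad(F_1F_2F_3^l)^*z=\beta^{l+2}(e_0-e_1),\]
which gives the claims about $z$. Next, $F_1^*t=\beta t$ and $F_2^*t=\beta(1+(N+1)e_2-e_3)$. The latter function vanishes at $q_3$, so (\ref{eqn22}) gives
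\[t_l:=(F_2F_3^l)^*t=\frac{2N\beta}{N-1}\alpha^l(1-e_3)+O(\beta^l).\]
By symmetry $t_l(q_0)=t_l(q_1)$. We take $\xi_l=\partial_0t_l=\partial_1t_l$, and use $\partial_0(1-e_3)=\frac1{N-1}$.\hfill$\square$\vspace{0.2cm}

We also need to cut off harmonic functions.

\begin{lemma}\label{lemma22}
There is a linear map $\Phi:\mathcal H_0\to dom_{L^\infty}\Delta$ such that $\Phi h=h$ on every $K_{ij}$ with $i\neq j$, while $\Phi h$ and its normal derivatives vanish on $V_0$.
\end{lemma}
\textit{Proof.} The normal derivative of $Gg$ at $q_i$ is $-\int ge_i\,d\mu$, and the Gram matrix of the $e_i$ is invertible. So the values and normal derivatives on $V_0$ of a function in $\mathcal H_0+G\mathcal H_0$ can be prescribed. On each $K_{ii}$, subtract from $h$ a rescaled function of this kind, with the same value and normal derivative as $h$ at $q_i$, and zero data at the other vertices of $K_{ii}$. The matching conditions hold.\hfill$\square$

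\begin{definition}\label{def23}
Let $\Psi$ be a cell map.

(a). For $h\in\mathcal H_0$, the \emph{bump} $\Phi_\Psi h$ is the function that satisfies $\Psi^*\Phi_\Psi h=\Phi h$ and vanishes outside $\Psi K$.

(b). For $u\in C(K)$, let $J_\Psi=J_\Psi(u)$ be the harmonic function that agrees with $\Psi^*u$ on $V_0$, and let $\varepsilon_\Psi=\|\Psi^*u-J_\Psi\|_\infty$. The number $\varepsilon_\Psi$ depends only on $u$ and the cell $\Psi K$.

(c). A \emph{thin tree} is a finite set of words, closed under taking prefixes, in which each word has at most two extensions by one letter.
\end{definition}

\begin{lemma}\label{lemma24}
We have $L^p_\sigma(K)\subset C(K)$ continuously. Let $\mathcal T$ be a thin tree, and let $\Psi$ run over a family containing one cell map $F_w\pi$ for each $w\in\mathcal T$. Then
\[\sum_\Psi\varepsilon_\Psi^p\lesssim\|u\|^p_{L^p_\sigma},\qquad\Big\|\sum_\Psi\Phi_\Psi h_\Psi\Big\|^p_{L^p_\sigma}\lesssim\sum_\Psi\|h_\Psi\|^p\]
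for all $u\in L^p_\sigma(K)$ and all $h_\Psi\in\mathcal H_0$.
\end{lemma}
\textit{Proof.} Let $\mathcal T_j=\{wv:w\in\mathcal T,|v|=j\}$. The cells of $\mathcal T_j$ inside a given cell $R$ have total measure at most $(j+2)\mu(R)$. Indeed, the words $w$ with $K_w\subset R$ contribute at most $\sum_i(2/N)^i\mu(R)$. At most $j$ other words contribute, each at most $\mu(R)$. By the dyadic Carleson embedding theorem,
\begin{equation}\label{eqn23}
\sum_{w\in\mathcal T_j}N^{-|w|}\|g\circ F_w\|_{L^1}^p\lesssim(j+2)\|g\|^p_{L^p}.
\end{equation}

Let $\Pi$ be the orthogonal projection onto $\mathcal H_0$ in $L^2(\mu)$. It is bounded from $L^1$ to $L^\infty$. Put $d_w=\Lambda^{|w|}\|(1-\Pi)(u\circ F_w)\|_{L^1}$. We claim that
\begin{equation}\label{eqn24}
\sum_{w\in\mathcal T_j}d_w^p\lesssim(j+2)\|u\|^p_{L^p_\sigma}.
\end{equation}
For $\sigma=0$ we have $\Lambda^p=N^{-1}$, and we apply (\ref{eqn23}) to $u$. For $\sigma=2$ we have $\Lambda^p=\tau^{-p}N^{-1}$. We use $\|(1-\Pi)g\|_{L^1}\lesssim\|\Delta g\|_{L^1}$ and apply (\ref{eqn23}) to $\Delta u$. Since $\log\Lambda$ is affine in $\sigma$, interpolation of weighted $\ell^p(L^1)$ spaces gives the general case.

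Now $\|\Pi(u\circ F_{wi})-\Pi(u\circ F_w)\circ F_i\|\lesssim\Lambda^{-|w|}d_w$. Also, the cellwise projections of $u$ at level $m$ converge to $u$ in $L^1$, since they are uniformly bounded operators that preserve constants. Telescoping gives
\[\|(1-\Pi)F_w^*u\|_{L^\infty}\lesssim\sum_{j\geq0}\Lambda^{-j}\max_{|v|=j}d_{wv}.\]
For the empty word we get $\|u\|_{L^\infty}\lesssim\|u\|_{L^p_\sigma}$. So $u$ is continuous, as $L^p_2(K)$ is dense. By the maximum principle, $\varepsilon_{F_w}$ is at most twice the left side. The first estimate follows from (\ref{eqn24}) and Minkowski's inequality.

Finally, the dual form of (\ref{eqn23}), with $j=0$ and exponent $p'$, is
\[\Big\|\sum_{w\in\mathcal T}c_w1_{K_w}\Big\|_{L^p}^p\lesssim\sum_{w\in\mathcal T}N^{-|w|}|c_w|^p.\]
Hence $(h_\Psi)\mapsto\sum(\Phi h_\Psi)\circ\Psi^{-1}$ maps $\ell^p$ with weights $\Lambda^{|\Psi|}$ boundedly into $L^p_\sigma(K)$ for $\sigma=0$ and $\sigma=2$. Interpolation gives the second estimate.\hfill$\square$\vspace{0.2cm}

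The last lemma follows the functions $J_\Psi$ as we zoom in on a vertex.

\begin{lemma}\label{lemma25}
Suppose $\varepsilon_{\Psi F_i^j}\leq\eta$ for $0\leq j<m$. Then $J_{\Psi F_i^m}=(F_i^m)^*J_\Psi+R$, where $|\partial_iR|\lesssim\alpha^m\eta$ and $\|T_iR\|\lesssim\eta$.
\end{lemma}
\textit{Proof.} By definition, $\|J_{\Psi F_i}-F_i^*J_\Psi\|\leq\Lambda\varepsilon_\Psi$. Iterate, apply (\ref{eqn22}) to each error, and sum the geometric series using $\beta<1<\alpha$.\hfill$\square$

\section{An obstruction to linear extension}
In this section, we isolate the two estimates that prevent linear extension.

\smallskip{\sc Notation.} Let $S_n$ be the set of words $s$ in the letters $\pm$ with $0\leq|s|<n$. Words of length $n$ are called \emph{leaves}, and the set of leaves carries the uniform probability measure. For $a\in\mathbb R^{S_n}$, define
\begin{equation}\label{eqn31}
x_\emptyset=0,\qquad x_{s\pm}=x_s\pm a_s,
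\end{equation}
and let $Ha$ be the function $s\mapsto x_s$ on the leaves. So $Ha$ is the Haar series with coefficients $a_s$. Put
\[|a|_p=\Big(\sum_s2^{-|s|}|a_s|^p\Big)^{1/p},\qquad\langle a,b\rangle=\sum_s2^{-|s|}a_sb_s=\int Ha\,Hb.\]
Let $\omega=n^{\frac14-\frac1{2p}}$ and $\theta=|\frac12-\frac1p|$.\smallskip

Suppose $a_s\in\{1,-1\}$ on $k$ full generations of $S_n$, and $a_s=0$ elsewhere. Then $Ha$ is distributed as a sum of $k$ independent signs. So
\begin{equation}\label{eqn32}
|a|_p=k^{1/p},\qquad\|Ha\|_p\asymp k^{1/2},
\end{equation}
and likewise for $p'$.

\begin{definition}\label{def31}
Let $X$ be a Banach space of functions with continuous point evaluations. The pair $(X,E)$ has \emph{property $P_n$} with constant $C$ if there are linear maps $a\mapsto f_a$ from $\mathbb R^{S_n}$ to $X|_E$, and $u\mapsto b(u)$ from $X$ to $\mathbb R^{S_n}$, such that
\begin{gather}
\omega|b(u)|_p+\|H(a-b(u))\|_p\leq C\|u\|_X\quad\text{whenever }u|_E=f_a,\label{eqn33}\\
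\|f_a\|_{X|_E}\leq C\min\{\omega|a|_p,\|Ha\|_p\}.\label{eqn34}
\end{gather}
\end{definition}

Part (a) below is the diagonal argument of \cite{R}. Part (b) uses the idea of the $X_p$ inequality of \cite{JMST}.

\begin{proposition}\label{prop32}
Let $p\neq2$, and let $(X,E)$ have property $P_n$ with constant $C$.

(a). We have $\lambda(X,E)\gtrsim C^{-2}n^{\theta/2}$.

(b). Let $p>2$ and let $n$ be a square. If $U:X|_E\to L^p(\nu)$ is linear and $\|f\|\leq\|Uf\|$ for all $f$, then $\|U\|\gtrsim C^{-2}n^{\theta/2}$.
\end{proposition}
\textit{Proof.} (a). Let $T$ be a linear extension operator. Put $\lambda=C^2\|T\|$ and $Ba=b(Tf_a)$. Then
\[\omega|Ba|_p+\|H(a-Ba)\|_p\leq\lambda\min\{\omega|a|_p,\|Ha\|_p\}.\]
H\"older's inequality gives $2^{-|s|/p}|c_s|\leq\|Hc\|_p$ for every $c$. Testing on a coordinate vector, we see that the diagonal entries of $B$ satisfy
\[\omega|B_{ss}|+|1-B_{ss}|\leq\lambda\min\{\omega,1\}.\]
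We may assume $\lambda\leq\frac12n^{\theta/2}$. Let $a$ consist of independent random signs.

If $p>2$, then $\omega=n^{\theta/2}$ and $1-B_{ss}\geq\frac12$. By (\ref{eqn32}),
\[\frac n2\leq\mathbb E\langle a-Ba,a\rangle\leq\mathbb E\,\|H(a-Ba)\|_p\|Ha\|_{p'}\lesssim\lambda\omega n^{1/p}n^{1/2}.\]
If $p<2$, then $\omega=n^{-\theta/2}$ and $B_{ss}\geq\frac12$, so
\[\frac n2\leq\mathbb E\langle Ba,a\rangle\leq\mathbb E\,|Ba|_p|a|_{p'}\lesssim\lambda\omega^{-1}n^{1/2}n^{1/p'}.\]
In both cases $\lambda\gtrsim n^{\theta/2}$.

(b). Write $n=k^2$, so that $\omega=k^{1/2-1/p}$. Let $a$ consist of signs on $k$ full generations and vanish elsewhere. For any extension $u$ of $f_a$,
\[k=\langle b(u),a\rangle+\langle a-b(u),a\rangle\lesssim C\|u\|(\omega^{-1}k^{1/p'}+k^{1/2})=2Ck^{1/2}\|u\|.\]
Thus $C\|f_a\|\gtrsim k^{1/2}$. Let $f_s$ be the datum of the $s$-th coordinate vector. Put $g_j=C^2\sum_{|s|=j}|Uf_s|^2$ and $\lambda=C^2\|U\|$. Averaging over signs, Khintchine's inequality gives
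\[\int g_j^{p/2}\lesssim\lambda^p,\qquad\int\Big(\sum_{j<n}g_j\Big)^{p/2}\lesssim\lambda^p\omega^pn,\qquad\int\Big(\sum_{j\in I}g_j\Big)^{p/2}\gtrsim k^{p/2},\]
the last for every set $I$ of $k$ generations.

Divide the generations into $k$ groups of size $k$, and form $I$ by choosing one from each group, uniformly and independently. Rosenthal's inequality \cite{R} says that $\mathbb E(\sum Z_i)^{p/2}\lesssim\sum\mathbb EZ_i^{p/2}+(\sum\mathbb EZ_i)^{p/2}$ for independent $Z_i\geq0$. Applying it pointwise and integrating, we get
\[k^{p/2}\lesssim k^{-1}n\lambda^p+k^{-p/2}\lambda^p\omega^pn=2k\lambda^p.\]
Hence $\lambda\gtrsim k^\theta=n^{\theta/2}$.\hfill$\square$

\section{A counterexample on the gaskets}
Theorem \ref{thm13} will follow from the next result. We first construct the sets, then prove (\ref{eqn33}) and (\ref{eqn34}) separately.

\begin{theorem}\label{thm41}
For each $n\geq1$ there is a set $E_n\subset V_*$ of $N+2^{n+1}$ points with the following property. If $E\subset K$ and $E\cap K_v=F_vE_n$ for some word $v$, then $(L^p_\sigma(K),E)$ has property $P_n$ with a constant depending only on $N,p,\sigma$.
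\end{theorem}

\subsection{Construction of the sets}
Let $\delta=n^{-2}4^{-n}$. To each word $s$ in the letters $\pm$ with $|s|\leq n$, we attach a cell map $\Xi_s$ and a number $M_s\geq1/\delta$. Start with $\Xi_\emptyset=F_v$ and $M_\emptyset=1/\delta$.

Suppose $\Xi_s$ and $M_s$ are given, and let $m$ be a large integer. Define
\[\Psi_s=\Xi_sF_2^m,\qquad\Theta_s=\Psi_sF_3F_0^k,\qquad L_s=\beta^{k+1}\alpha^mM_s.\]
Here $k$ is the largest integer with $L_s\geq1/\delta$ if $|s|<n$, and the largest integer with $L_s\geq2^{-n/p}$ if $s$ is a leaf.

If $|s|<n$, let $l$ be the least integer with $L_s\alpha^{-k}N^l\geq\omega2^{-|s|/p}$. With the notation of Lemma \ref{lemma21}, define
\[\Xi_{s\pm}=\Theta_sG_\pm,\qquad M_{s+}=L_s\xi_l,\qquad M_{s-}=\beta L_s\xi_l,\qquad c_s=\frac{L_s\xi_l}{\alpha^k\zeta_l}.\]
For a leaf, put $c_s=1$.

As $m\to\infty$, the number $L_s$ stays in a fixed compact interval of $(0,\infty)$, while $k$ and $l$ tend to infinity. We fix $m$ so large that $k\geq1$ and
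\begin{equation}\label{eqn41}
\beta^m\big(M_s+\Lambda^{|\Xi_s|-|v|}\big)\leq\delta.
\end{equation}
If $|s|<n$, we also require $l\geq1$, $\xi_l\asymp\alpha^l$, $\beta\xi_l\geq1$ and
\begin{equation}\label{eqn42}
L_sr^l\leq\delta.
\end{equation}
Then $M_{s\pm}\geq1/\delta$, so the induction continues. The integers $m,k,l$ depend on $s$ but not on $v$. By construction,
\begin{equation}\label{eqn43}
\begin{gathered}
c_s\asymp\omega2^{-|s|/p}\text{ and }M_{s\pm}\asymp L_s\alpha^l\quad\text{if }|s|<n,\\
L_s\asymp2^{-n/p}\quad\text{if }|s|=n.
\end{gathered}
\end{equation}
For $|s|<n$ and $x,y\in\mathbb R$, Lemma \ref{lemma21} shows that $h=L_sx\,t+\alpha^kc_sy\,z$ satisfies
\begin{equation}\label{eqn44}
\partial_2G_\pm^*h=M_{s\pm}(x\pm y),\qquad\|G_\pm^*h\|\lesssim M_{s\pm}(|x|+|y|).
\end{equation}
This is the martingale step (\ref{eqn31}).

Let $y_+=F_0q_2$ and $y_-=F_0q_3$. Then $t(y_\pm)=\pm\tau$ and $z(y_+)=z(y_-)$. We define $E_n$ by
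\[F_vE_n=F_vV_0\cup\{\Theta_sy_\pm:|s|=n\}.\]
For $a\in\mathbb R^{S_n}$, let $f_a$ be the restriction to $E$ of
\begin{equation}\label{eqn45}
\sum_{|s|=n}L_s\,Ha(s)\,\Phi_{\Theta_s}t.
\end{equation}
Thus $u|_E=f_a$ means that $\Theta_s^*u(y_\pm)=\pm\tau L_sHa(s)$ for each leaf $s$, and $u=0$ on the rest of $E$.

The addresses of the cells $\Theta_sK$, together with all their prefixes, form a thin tree. So Lemma \ref{lemma24} applies to all the cells used below.

\subsection{A restriction estimate}
For $u\in L^p_\sigma(K)$ and $|s|\leq n$, define
\[b_s=\frac{\partial_0J_{\Theta_s}(u)}{\alpha^kc_s},\qquad b(u)=(b_s)_{s\in S_n}.\]

\begin{lemma}\label{lemma42}
If $u|_E=f_a$, then $\omega|b(u)|_p+\|H(a-b(u))\|_p\lesssim\|u\|_{L^p_\sigma}$.
\end{lemma}
\textit{Proof.} Assume $\|u\|_{L^p_\sigma}\leq1$, and write $\equiv$ for equality modulo constant functions. Let $\eta_s$ be $\delta$ plus the maximum of $\varepsilon_\Psi$ over the cells with $\Theta_sK\subset\Psi K\subset\Xi_sK$. For different $s$, these chains have no cell in common. So Lemma \ref{lemma24} gives
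\begin{equation}\label{eqn46}
\sum_{|s|\leq n}\eta_s^p\lesssim1,
\end{equation}
and also $\varepsilon_\Psi\lesssim1$ on the whole tree.

Put $X_s=\partial_2J_{\Xi_s}/M_s$. Since $u$ vanishes on $F_vV_0$, we have $X_\emptyset=0$ and $\|F_v^*u\|_\infty=\varepsilon_{F_v}\lesssim1$. Therefore $\|J_{\Xi_s}\|\lesssim\Lambda^{|\Xi_s|-|v|}$.

Apply Lemma \ref{lemma25} along $F_2^m$. By (\ref{eqn22}), (\ref{eqn41}) and $M_s\geq1/\delta$,
\[J_{\Psi_s}\equiv\alpha^mM_sX_s'\,e_2+O(\eta_s),\qquad\text{where }X_s'=X_s+O(\delta).\]
By (\ref{eqn21}), one more step gives $J_{\Psi_sF_3}\equiv\beta\alpha^mM_sX'_s\,t+O(\eta_s)$. Since $\partial_0t=0$ and $T_0t=t$, Lemma \ref{lemma25} along $F_0^k$ yields
\begin{equation}\label{eqn47}
J_{\Theta_s}\equiv L_sX'_s\,t+\alpha^kc_sb_s\,z+O(\eta_s),\qquad c_s|b_s|\lesssim\eta_s.
\end{equation}
The second part of (\ref{eqn47}), with (\ref{eqn43}) and (\ref{eqn46}), proves $\omega|b(u)|_p\lesssim1$.

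Let $|s|<n$, and pass from $\Theta_s$ to $\Xi_{s\pm}$. By (\ref{eqn22}) and Lemma \ref{lemma25}, the error in (\ref{eqn47}) and the new errors add up to $O(\alpha^l)$ modulo constants. Hence (\ref{eqn44}) gives
\[\partial_2J_{\Xi_{s\pm}}=M_{s\pm}(X'_s\pm b_s)+O(\alpha^l).\]
As $M_{s\pm}\gtrsim\alpha^l/\delta$, we get $X_{s\pm}=X_s\pm b_s+O(\delta)$. It follows that $X'_s=H(b(u))(s)+O(n\delta)$ at every leaf $s$.

Finally, let $s$ be a leaf, and subtract the values of $\Theta_s^*u$ at $y_+$ and $y_-$. The constants and the multiple of $z$ in (\ref{eqn47}) cancel, so $L_s|Ha(s)-X'_s|\lesssim\eta_s$. Since $L_s^p\asymp2^{-n}$, (\ref{eqn46}) gives $\|H(a-b(u))\|_p\lesssim1+n\delta\lesssim1$.\hfill$\square$

\subsection{An extension estimate}
We now give two different extensions of $f_a$.

\begin{lemma}\label{lemma43}
We have $\|f_a\|_{L^p_\sigma(K)|_E}\lesssim\min\{\omega|a|_p,\|Ha\|_p\}$.
\end{lemma}
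\textit{Proof.} By Lemma \ref{lemma24} and (\ref{eqn43}), the function (\ref{eqn45}) has norm $\lesssim\|Ha\|_p$.

For the other bound, let $x_s$ be given by (\ref{eqn31}), and set $a_s=0$ at the leaves. Put $Q=n\max|a_s|$, so that $|x_s|\leq Q\leq n2^n|a|_p$. We attach bumps to each $s$, supported in $\Xi_sK$, by induction on $|s|$. Let $u_s$ be the sum of the bumps attached to the proper prefixes of $s$. The inductive hypothesis is that $Z_s=\Xi_s^*u_s$ is harmonic and
\begin{equation}\label{eqn48}
\partial_2Z_s=M_sx_s,\qquad Z_s(q_2)=(1-\tau)r^mM_sx_s,\qquad\|Z_s\|\lesssim M_sQ,
\end{equation}
where $m$ is the integer belonging to $s$. This holds for $s=\emptyset$, with $Z_\emptyset=0$.

Given (\ref{eqn48}), formula (\ref{eqn22}) shows that
\[\Psi_s^*u_s=\alpha^mM_sx_s(e_2-\tau)+\beta^mT_2Z_s.\]
Define $h_s\in\mathcal H_0$ by $F_3^*h_s=e_0-1+(1-\tau)r^k$. Then $\|h_s\|\lesssim1$ and $(F_3F_0^k)^*h_s=\alpha^kz$. The first bump attached to $s$ is
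\[\Phi_{\Psi_s}\big(c_sa_sh_s-\beta^mT_2Z_s\big).\]
Here $\|\beta^mT_2Z_s\|\lesssim\delta Q$ by (\ref{eqn41}). Since $\Phi h=h$ on $K_{30}$, the pullback by $\Theta_s$ of the new sum is exactly
\begin{equation}\label{eqn49}
L_sx_s\,t+\alpha^kc_sa_s\,z.
\end{equation}
If $s$ is a leaf, we stop.

Otherwise, (\ref{eqn44}) gives the first and third conditions of (\ref{eqn48}) for $s+$ and $s-$. To obtain the second, we must add to each of the two pullbacks a constant of size $O(L_s\alpha^lQ)$. We attach two more bumps, $\kappa\,\Phi_{\Theta_s}1$ and $\kappa'\,\Phi_{\Theta_sF_1}1$. They add $\Lambda^{l+1}\kappa$ to the pullback by $\Xi_{s+}$, and $\Lambda^{l+2}\kappa+\Lambda^{l+1}\kappa'$ to the pullback by $\Xi_{s-}$. So by (\ref{eqn42}) we can achieve (\ref{eqn48}) with
\[|\kappa|+|\kappa'|\lesssim L_sr^lQ\leq\delta Q.\]
This completes the induction. The implied constants do not accumulate, because (\ref{eqn49}) is exact.

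Let $u$ be the sum of all the bumps. Those attached to words incomparable with $s$ vanish on $\Xi_sK$. By (\ref{eqn49}), $\Theta_s^*u=L_sHa(s)t$ at each leaf. Also, $u$ vanishes on $F_vV_0$ and outside $K_v$. Thus $u|_E=f_a$. There are $O(2^n)$ bumps, so Lemma \ref{lemma24} and (\ref{eqn43}) give
\[\|u\|_{L^p_\sigma}\lesssim\Big(\sum_{s\in S_n}|c_sa_s|^p\Big)^{1/p}+2^n\delta Q\lesssim\Big(\omega+\frac1n\Big)|a|_p\lesssim\omega|a|_p.\]
This is the second bound.\hfill$\square$\vspace{0.2cm}

Lemmas \ref{lemma42} and \ref{lemma43} together prove Theorem \ref{thm41}. Taking $E=E_n$ in Proposition \ref{prop32}(a), we get the lower bound of Theorem \ref{thm14}. That bound is trivial for $p=2$.\vspace{0.2cm}

\textit{Proof of Theorem \ref{thm13}.} List all finite subsets of $V_*$ as $Y_1,Y_2,\dots$, and let
\[E_*=\{q_0\}\cup\bigcup_{j\geq1}F_0^jF_1F_2Y_j.\]
The cells $F_0^jF_1F_2K$ are disjoint, avoid $q_0$, and converge to $q_0$. Whatever $p,\sigma$ and $n$ are, the set $E_n$ occurs in the list. So $(L^p_\sigma(K),E_*)$ has property $P_n$ for every $n$, with a constant independent of $n$. Let $n\to\infty$ in Proposition \ref{prop32}.\hfill$\square$

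\section{A counterexample for elliptic operators}
In this section, we prove Theorem \ref{thm15}. Balls replace cells, and we design the coefficients so that one partial derivative grows under rescaling while another decays.

Let $B$ be the unit ball and $\gamma=2-d/p>0$. For a similarity $\Psi$ of ratio $\rho$, we now write $\Psi^*u=\rho^{-\gamma}u\circ\Psi$. A \emph{solution} is a weak solution of $\operatorname{div}A\nabla u=0$. Let $D=\operatorname{diag}(2,\frac12,1,\dots,1)$. Let $R_\pm$ be the rotation in the first two coordinates whose first row is $(1,\pm1,0,\dots,0)/\sqrt2$.

\subsection{Building blocks}
We use neutral inclusions, in the spirit of the coated spheres of the theory of composites \cite{M}.

\begin{definition}\label{def51}
A \emph{block} consists of a smooth symmetric positive definite field $A$ on $\overline B$, and one or two similarities $G$ onto disjoint \emph{inner balls} $G\overline B\subset\frac12B$. We require that $A$ be the identity for $|y|\geq\frac12$ and on the inner balls. We also require that for each affine function $\ell$ there be a solution $\hat\ell$ which equals $\ell$ for $|y|\geq\frac12$ and is affine on each inner ball.
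\end{definition}

A block can be transplanted into an inner ball by $G$. After finitely many such insertions, each affine $\ell$ still has a solution equal to $\ell$ for $|y|\geq\frac12$. It is obtained by modifying the affine pieces in turn, and we still call it $\hat\ell$.

\begin{lemma}\label{lemma52}
Let $\epsilon>0$. There are three blocks, in which $\nabla G^*\hat\ell$ equals $D\nabla\ell$, $D^{-1}\nabla\ell$ and $R_\pm\nabla\ell$ respectively, the third block having two inner balls. They have the following properties.

(a). If $\ell$ is a linear function of $y_1,y_2$, then so is each $G^*\hat\ell$.

(b). After any insertions, if $v$ is a solution in $B$ with $|v|\leq1$, then there is an affine $\ell$ with $|G^*(v-\hat\ell)|\leq\epsilon$ on $B$ for each $G$.
\end{lemma}
\textit{Proof.} We first build a core that gives the required matrix up to a positive factor. For the third block, take the identity field and two balls of equal radius centered on the $y_3$ axis, and include suitable rotations in the similarities. Then (a) holds. This is where $d\geq3$ is essential.

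For the other two, let $T$ be a diagonal matrix close to the identity, and let $\chi\in C_c^\infty(B)$ equal $1$ near $0$. Then $\varphi(y)=y+\chi(y)(Ty-y)$ is a diffeomorphism of $B$. For $i\neq j$, put $\psi=\chi y_j^2/2$, and consider the field whose nonzero entries are
\[S_{ii}=\psi_{y_jy_j},\qquad S_{jj}=\psi_{y_iy_i},\qquad S_{ij}=S_{ji}=-\psi_{y_iy_j}.\]
It is divergence free, and near $0$ its only nonzero entry is $S_{ii}=1$. Adding small multiples of such fields to the identity, we get a positive definite divergence free field $S$ that equals $T^2/\det T$ near $0$. Set
\[A=\det(\varphi')\,(\varphi')^{-1}(S\circ\varphi)(\varphi')^{-\mathsf T}.\]
This is the identity near $0$ and near $\partial B$. By a change of variables, $\ell\circ\varphi$ is a solution for each affine $\ell$, and its gradient near $0$ is $T\nabla\ell$. Nesting $j$ concentric copies with $T=D^{\pm1/j}$, for a large $j$, gives the cores.

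Next, place the core in a ball $|y|<\rho_1$ and surround it by a radial layer $\rho_1<|y|<\frac12$. Choose a smooth positive function $\nu(\rho)$, equal to $1$ near both ends, with $\rho|\nu'|\leq\nu^2/2$. Let $A$ have eigenvalue $1$ in the radial direction and eigenvalue
\[\kappa=\frac{\rho\nu'+\nu(\nu+d-2)}{d-1}>0\]
in the tangential directions. If $\rho\phi'=\nu\phi$, then $\phi(|y|)y_i/|y|$ is a solution, and it is linear near both ends. So the layer multiplies normalized gradients by a fixed constant times $\exp\int(\gamma-\nu)\frac{d\rho}\rho$. We choose $\rho_1$ and $\nu$ so that this cancels the factor of the core, and so that $\nu=\gamma$ on some annulus. Lengthening this annulus, and shrinking everything inside it, does not change the matrix of the block.

It remains to obtain (b) by making the annulus long. Rescale it to $1<|y|<R$. There, any solution $w$ has an expansion $\sum_j(Y_j+Z_j)$ in spherical harmonics of degree $j$, where $Y_j$ and $Z_j$ are homogeneous of degrees $\gamma_j\geq0$ and $2-d-\gamma_j$, and
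\[\gamma_j(\gamma_j+d-2)=\kappa j(j+d-2).\]
Thus $\gamma_0=0$ and $\gamma_1=\gamma<\gamma_2$. The integral of $w\,\partial_\rho w$ over the sphere of radius $\rho$ is the energy of $w$ inside it, so it is nonnegative. Expanding it and applying Cauchy--Schwarz to the cross terms, we get
\begin{equation}\label{eqn51}
\sum_j(2\gamma_j+d-2)\|Z_j(\rho\,\cdot)\|^2\leq\sum_j(2\gamma_j+d-2)\|Y_j(\rho\,\cdot)\|^2,
\end{equation}
with norms in $L^2(\partial B)$.

The functions $\hat\ell$ have only the terms $Y_0,Y_1$, which can be arbitrary. Choose $\ell$ so that these terms vanish for $w=v-\hat\ell$. The remaining $Y_j$ are those of $v$. By interior estimates for $v$, the right side of (\ref{eqn51}) is $O(1)$ at $\rho=R/2$. It is therefore $O(R^{-2\gamma_2})$ for $1<\rho<4$. Interior estimates give $|w|\lesssim R^{-\gamma_2}$ on $|y|=2$, and the maximum principle gives the same inside. Hence $|G^*w|\lesssim R^{\gamma-\gamma_2}$, uniformly in the insertions, and we take $R$ large.\hfill$\square$\vspace{0.2cm}

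Consider a finite tree of balls $\Psi B$ obtained by nesting these blocks in a ball of radius at most $1$. The ellipticity constants are those of the three blocks. For $u\in D^p(A)$, let $J_\Psi$ be the $L^2(\partial B)$ projection of $\Psi^*u$ onto the affine functions, and let $\varepsilon_\Psi=\|\Psi^*u-\hat J_\Psi\|_{L^\infty(B)}$. By the maximum principle,
\[\varepsilon_\Psi\leq C_d\inf_\ell\|\Psi^*u-\hat\ell\|_{L^\infty(B)},\]
where $C_d$ depends only on $d$. We fix the blocks with $\epsilon=1/(4C_d)$. Fix $\chi\in C_c^\infty(B)$ equal to $1$ near $\frac12\overline B$. Define the bump $\Phi_\Psi\ell$, supported in $\Psi B$, by $\Psi^*\Phi_\Psi\ell=\chi\hat\ell$.

\begin{lemma}\label{lemma53}
Let $\Psi_0$ be the root of the tree. Then $\varepsilon_{\Psi G}\leq\frac14\varepsilon_\Psi+O(\|u\|_{D^p})$, and
\[\sum_\Psi\varepsilon_\Psi^p\lesssim\varepsilon_{\Psi_0}^p+\|u\|^p_{D^p},\qquad\Big\|\sum_\Psi\Phi_\Psi\ell_\Psi\Big\|_{D^p}^p\lesssim\sum_\Psi\|\ell_\Psi\|^p_{L^\infty(B)}.\]
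\end{lemma}
\textit{Proof.} Fix $d/2<p_0<p$, let $g=\operatorname{div}A\nabla u$, and put $\vartheta_\Psi=|\Psi B|^{1/p}\|g\circ\Psi\|_{L^{p_0}(B)}$. The shells $\Psi(B\setminus\frac12B)$ are disjoint, so the Hardy--Littlewood maximal theorem gives $\sum\vartheta_\Psi^p\lesssim\|g\|_p^p$.

Let $v$ be the solution with the same boundary values as $\Psi^*u-\hat J_\Psi$. Then $|v|\leq\varepsilon_\Psi$, and the two functions differ by $O(\vartheta_\Psi)$, by the $L^\infty$ estimate \cite[Theorem 8.16]{GT}. Lemma \ref{lemma52}(b) gives $\varepsilon_{\Psi G}\leq\frac14\varepsilon_\Psi+O(\vartheta_\Psi)$. Each ball has at most two children, so we can take $\ell^p$ norms and absorb the first term.

For the bumps, $\operatorname{div}A\nabla\Phi_\Psi\ell$ is supported in the shell of $\Psi$ and has $L^p$ norm $O(\|\ell\|_{L^\infty(B)})$. The sum itself is supported in the root ball, and is controlled by the same $L^\infty$ estimate.\hfill$\square$

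\subsection{Proof of Theorem \ref{thm15}}
Take disjoint closed balls $B_n\subset B\setminus\{0\}$ converging to $0$, and let $A$ be the identity outside them. We fill each $B_n$ with finitely many blocks. The ellipticity constants are then fixed, and $\|u\|_\infty\lesssim\|u\|_{D^p}$ by \cite[Theorem 8.17]{GT}.

Fix $n$, and let $\delta=n^{-2}4^{-n}$. Begin in $B_n$ with a chain of $D$-blocks, ending in a ball $\Xi_\emptyset B$. By Lemma \ref{lemma53}, if the chain is long enough then $\varepsilon_{\Xi_\emptyset}\lesssim\|u\|_{D^p}$, uniformly in $n$. Write $\rho_s$ for the radius of $\Xi_sB$, and put $M_\emptyset=\rho_\emptyset^{-\gamma}/\delta$.

Given $\Xi_s$ and $M_s$, insert a chain of $m$ blocks of type $D$, ending in $\Psi_sB$. Follow it by $k$ blocks of type $D^{-1}$, ending in $\Theta_sB$. Put $L_s=2^{m-k}M_s$ and $c_s=2^{-k}L_s$. If $s$ is a leaf, choose $k$ so that $L_s\asymp2^{-n/p}$. If $|s|<n$, choose $k$ so that $c_s\asymp\omega2^{-|s|/p}$. In that case, insert the third block in $\Theta_sB$, call its inner balls $\Xi_{s\pm}B$, and put $M_{s\pm}=L_s/\sqrt2$. We take $m$ so large that $k\geq1$, that $2^{-m}(M_s+\rho_s^{-\gamma})\leq\delta$, and that $M_{s\pm}\geq1/\delta$ when $|s|<n$.

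Let $E$ consist of $0$ and the points $\Theta_s(\pm\frac12,0,\dots,0)$, for all $n$ and all leaves $s$. For a fixed $n$, let $f_a$ be the trace of $\sum_{|s|=n}L_sHa(s)\Phi_{\Theta_s}y_1$. We check property $P_n$.

For (\ref{eqn33}), let $g^1_\Psi,g^2_\Psi$ be the first two components of $\nabla J_\Psi$, and set $b_s=g^2_{\Theta_s}/L_s$. Across a block, $\nabla J_\Psi$ is multiplied by the matrix of the block, up to an error $O(\varepsilon_\Psi)$. Let $u|_E=f_a$ and $\|u\|_{D^p}\leq1$. Define $\eta_s$ as in Lemma \ref{lemma42}, so that (\ref{eqn46}) holds by Lemma \ref{lemma53}. Put $X_s=g^1_{\Xi_s}/M_s$. Since $|\nabla J_{\Xi_s}|\lesssim\rho_s^{-\gamma}$, we have $X_\emptyset=O(\delta)$. Summing geometric series along the two chains gives
\[\begin{aligned}
g^1_{\Psi_s}&=2^mM_sX'_s,&\qquad g^2_{\Psi_s}&=O(\eta_s),\\
g^1_{\Theta_s}&=L_sX'_s+O(\eta_s),&\qquad g^2_{\Theta_s}&=O(2^k\eta_s),
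\end{aligned}\]
where $X'_s=X_s+O(\delta)$. For $|s|<n$, it follows that $c_s|b_s|\lesssim\eta_s$ and $X_{s\pm}=X_s\pm b_s+O(\delta)$. At a leaf, the two data points give $L_s|Ha(s)-X'_s|\lesssim\eta_s$. By (\ref{eqn46}), these imply (\ref{eqn33}), as in Lemma \ref{lemma42}.

For (\ref{eqn34}), the bound by $\|Ha\|_p$ is immediate from Lemma \ref{lemma53}. For the other bound, use $x_s$, $Q$ and $u_s$ as in Lemma \ref{lemma43}. Suppose that
\[\Xi_s^*u_s=M_s(x_sy_1+x'_sy_2),\qquad|x'_s|\leq2Q,\]
near $\partial B$, and that $u_s$ is a solution in $\Xi_sB$. Attach to $s$ the single bump $(c_sa_s-2^{-m}M_sx_s')\Phi_{\Psi_s}y_2$. The pullback by $\Theta_s$ becomes $L_s(x_sy_1+a_sy_2)$ near $\partial B$. By Lemma \ref{lemma52}(a), the hypothesis then holds for $s\pm$. The sum of all the bumps extends $f_a$, and its norm is $\lesssim(\sum|c_sa_s|^p)^{1/p}+2^n\delta Q\lesssim\omega|a|_p$.

So $(D^p(A),E)$ has property $P_n$ for every $n$, with a uniform constant. Proposition \ref{prop32} finishes the proof.\hfill$\square$

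\section{An upper bound and further questions}
We close with the positive half of Theorem \ref{thm14}, which holds for $N=3$ as well. The proof combines finite ramification with a change of density, as in \cite{JJ,W}.

\begin{proposition}\label{prop61}
Let $N\geq3$ and $1<p<\infty$. If $M\geq2$ and $\#E\leq M$, then $\lambda(L^p_2(K),E)\lesssim(\log M)^{2\theta}$.
\end{proposition}
\textit{Proof.} Restriction from $E\cup V_0$ to $E$ is a quotient map whose kernel has dimension at most $N$. It has a linear right inverse of norm at most $N+1$, so we may assume $V_0\subset E$.

Let $Y$ be the span of the functions $G(x,\cdot)$, $x\in E$. It consists of the functions of finite energy that vanish on $V_0$ and are harmonic off $E$. Suppose $P$ is a projection of $L^{p'}$ onto $Y$. If $h+Gg$ is any extension of $f$, then $h+GP^*g$ is also an extension, and it depends only on $f$. Thus
\begin{equation}\label{eqn61}
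\lambda(L^p_2(K),E)\lesssim\|P\|.
\end{equation}

Call $R$ a \emph{piece} if it is a cell with at most one subcell removed. A piece has at most $2N$ boundary points. Let $\#R$ count the points of $E$ in $R$ other than these. If $\#R\geq2$, take a smallest cell $K_w$ having more than half of the counted points away from its vertices. Split $R$ into $R\setminus K_w$ and the sets $R\cap K_{wi}$. If $R\setminus K_w$ has two holes, split it in the same way at the smallest cell containing both. This divides $R$ into at most $2N+2$ pieces $R'$ with $\#R'\leq\#R/2$. Starting from $K$, after $O(\log M)$ rounds all pieces have $\#R\leq1$.

For a final piece, $\dim Y|_R\leq2N+1$. For any piece, the functions $y\in Y$ with $1_Ry\in Y$ form a subspace of codimension at most $4N$. Indeed, it suffices that $y$ and its normal derivatives from within $R$ vanish on the boundary of $R$. Let $\mathbb E_m$ be averaging over cells of level $m$, where $m$ is so large that all our pieces are unions of such cells. Both facts remain true for $Y_m=\mathbb E_mY$, and for $\phi Y_m$, where $\phi$ is any positive step function of level $m$.

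Let $P_\phi$ be the orthogonal projection onto $\phi Y_m$, and let $|P_\phi|$ be the operator whose kernel is the absolute value of that of $P_\phi$. For each piece $R$, the operator $P_\phi$ is the sum of a projection commuting with $1_R$ and a projection of rank at most $4N$. So $1_{K\setminus R}P_\phi1_R$ has Hilbert--Schmidt norm $O(1)$. The same is true of $1_RP_\phi1_R$ for a final piece. Taking absolute values preserves Hilbert--Schmidt norms. Sorting pairs of points by the round that separates them, we write $|P_\phi|$ as a sum of $O(\log M)$ block diagonal operators of norm $O(1)$. Hence $|P_\phi|$ has norm at most $\Gamma$ on $L^2$, where $\Gamma\asymp\log M$ is independent of $\phi$ and $m$.

On the compact convex set of step functions $\xi\geq1$ of level $m$ with $\|\xi\|_2\leq2$, consider the continuous self-map
\[\xi\mapsto1+(2\Gamma)^{-1}|P_\phi|\xi,\qquad\phi=\xi^{1-2/p'}.\]
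By Brouwer's theorem it has a fixed point, and there $|P_\phi|\xi\leq2\Gamma\xi$. The operator $\xi^{-1}P_\phi\xi$ is a self-adjoint contraction on $L^2(\xi^2\mu)$, and has norm at most $2\Gamma$ on $L^\infty$. By duality and the Riesz--Thorin theorem, its norm on $L^{p'}(\xi^2\mu)$ is at most $(2\Gamma)^{2\theta}$. Equivalently, the projection $Q=\phi^{-1}P_\phi\phi$ onto $Y_m$ has norm at most $(2\Gamma)^{2\theta}$ on $L^{p'}(\mu)$.

For $y\in Y$ we have $Qy-y=(Q-1)(y-\mathbb E_my)$. So for large $m$, the map $Q|_Y:Y\to Y_m$ has an inverse of norm at most $2$. Take $P=(Q|_Y)^{-1}Q$ in (\ref{eqn61}).\hfill$\square$\vspace{0.2cm}

\textbf{Remark.} The space $Y$ consists of harmonic splines with knots in $E$. On an interval, the orthogonal projections onto linear splines are bounded in every $L^p$, uniformly in the knots \cite{Ci}. By (\ref{eqn61}) and Theorem \ref{thm14}, on the tetrahedron no choice of projections has this property when $1<p<\infty$ and $p\neq2$.\vspace{0.2cm}

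Our counterexample does not cover the planar gasket. Lemma \ref{lemma21} needs two independent harmonic functions with two common zeros, and these do not exist when $N=3$. We also make no claim for orders outside the interval in Theorem \ref{thm13}. It would be interesting to know exactly which p.c.f. fractals and which orders allow linear extension from all closed sets, and what happens on the Sierpinski carpet and the Menger sponge. Finally, the exponents in Theorem \ref{thm14} differ by a factor of four, and we do not know the sharp one.

\end{document}
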